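\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{definition}{Definition}
\newtheorem*{observation}{Observation}
\newtheorem*{puzzle}{Puzzle}
\newtheorem{result}{Result}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\al}{\mathcal A}
\newcommand{\hs}{\mathcal H}
\newcommand{\smic}{S_{\rm mic}}
\numberwithin{equation}{section}

\title{A Sharp Threshold for the Inconsistency of Islands\\ in Long-Range Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
It has been argued that islands conflict with the gravitational Gauss law, because one
insertion of the boundary Hamiltonian reveals an excitation in the island. Later work
showed that, when the background breaks time translations, the excitation can be hidden to
all orders in perturbation theory. We determine the order at which this protection ends.
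Consider an excitation that reaches the exterior after a time $T$, forward or backward. We
prove that it changes an exterior correlator containing finitely many Hamiltonians by an
amount of order one, however it is dressed. The bound is exact at finite $G$ and assumes
no symmetry of the background. For a black hole in the Gibbs state, the order $n_*$ at
which detection sets in is given by $\pi\rho_{n_*}(E_0)=|T|$, where $\rho_n$ is the
equilibrium density of $n$ charges in the potential $\beta E-\smic(E)$. It is proportional
to the entropy, and crosses over from $(\Delta E)^2T^2$ at short times to $E_0T^2/\beta$ at
long times. This threshold cannot be lowered: in the semiclassical description of the black
hole as a clock, we construct island operators that commute exactly with the Hamiltonian
and are invisible, up to exponentially small errors, below it.
\end{abstract}

\section{Introduction}\label{secintro}

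The island rule \cite{Penington,AEMM,AMMZ} assigns a compact part of a gravitating
spacetime to the entanglement wedge of distant radiation. Operators in that region should
then commute with operators in the region that surrounds it. Geng, Karch, Perez-Pardavila,
Raju, Randall, Riojas and Shashi \cite{Geng} observed that this is hard to reconcile with
long-range gravity. The Hamiltonian $H$ is a boundary term, so it belongs to the
surrounding region, and a correlator of $H$ with one other exterior operator detects a
simple excitation of the island.

That calculation relies on the time-translation symmetry of the background, as
\cite{Geng} noted. Bahiru, Belin, Papadodimas, Sarosi and Vardian \cite{BBPSV1,BBPSV2}
showed that, in a state with a large energy spread, bulk operators can be dressed to the
state itself. They then commute with the asymptotic charges to all orders in perturbation
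theory. Antonini, Chen, Maxfield and Penington \cite{ACMP} refined this construction and
argued that compactly supported operators exist to all orders on any background without
isometries. Related results appear in \cite{Marolf15,Folkestad,JRS}. The significance of
these operators for islands is still debated \cite{GengCase,Blinders}.

At the other extreme, an exterior observer who may use arbitrary functions of $H$ can
translate her operators in time and so reach into the bulk. This is Marolf's boundary
unitarity argument \cite{Marolf08}, and it is closely related to the holography of
information \cite{Laddha,CPR}. So the excitation can be hidden from any fixed number of
Hamiltonians as $G\to0$, but not from infinitely many. To our knowledge the transition
between these two statements has not been located. It determines how much of the Gauss law
an island can tolerate, and it is the subject of this paper.

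The mechanism is the following. A dressed operator uses the background as a clock, whose
reading is conjugate to $H$. An energy spread $\sigma$ makes this reading accurate to about
$1/\sigma$, which is why the operator stays inside the island. However, a polynomial in $H$
of degree $n$ can displace the reading by a time $T_n$ that grows with $n$. The excitation
is exposed when $T_n$ exceeds the time that separates it from the exterior. We compute
$T_n$ and prove both halves of this statement.

\begin{enumerate}
\item In any state for which $\langle e^{bH}\rangle$ is finite for some $b>0$, the
excitation is detected at an explicit finite order (Result \ref{rgen}). In semiclassical
states this order is $O(1/G)$, and the signal is of order one. This extends the puzzle of
\cite{Geng} to backgrounds without isometries, to arbitrary dressings, and to every
dimension, including two.
\item For a Gaussian energy distribution, on any background, the threshold is
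$n_*=\sigma^2T^2$ to leading order in $\sigma|T|$ (Results \ref{rgaussdet} and
\ref{rgausshide}).
\item For a black hole in the Gibbs state, $n_*$ is comparable to the entropy, and the
Gaussian approximation fails. The threshold is then fixed by an electrostatic problem that
involves the whole function $\smic(E)$ (Results \ref{rdet} and \ref{rhide}).
\end{enumerate}
The detection results are exact statements about any quantum system. The hiding results
are proved in a model, the clock description used in \cite{Witten,CPW,JRS}. They show that
the Gaussian and Gibbs thresholds cannot be improved. Within that model they also extend
the all-orders locality of \cite{BBPSV2,ACMP} to orders that grow like $1/G$.

Our tools come from approximation theory. Residual estimates and Laguerre expansions for
the exponential are standard in numerical analysis \cite{Saad,SSS}, as are equilibrium
measures in weighted polynomial approximation \cite{ST}. The span of the states
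$H^k|\Psi\rangle$ is the Krylov space used to define spread complexity \cite{BCMW}, and its
relation to Coulomb gases has been studied in \cite{Qu,MVW}. What is new here is the
two-sided theorem about the Gauss law.

\subsection{Definitions and clarifications}\label{secdef}

We use ``island'' and ``Gauss law'' as in \cite{Geng}. We take $H$ to be a self-adjoint
operator that is available in the complement of the island and that generates time
translations. The remaining exterior operators form a set $\al$ of bounded operators that
contains the identity. For example, $\al$ may consist of simple operators in a short time
band at the boundary. Let $|\Psi\rangle$ be the background and $|\Psi'\rangle$ the excited
state. Both are normalized, and they include any radiation or purifying system.

\begin{definition}
The violation at order $n$ is the smallest number $\epsilon_n$ such that
\be\label{epsdef}
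\begin{split}
\big|\langle\Psi'|q_1(H)^\dagger A\,q_2(H)|\Psi'\rangle
-\langle\Psi|q_1(H)^\dagger A\,q_2(H)|\Psi\rangle\big|&\\
\le\ \epsilon_n\,\|A\|\,\|q_1(H)\Psi\|&\,\|q_2(H)\Psi\|
\end{split}
\ee
for all $A\in\al$ and all polynomials $q_1,q_2$ of degree at most $n$.
\end{definition}

Order $n$ thus allows $n$ Hamiltonians on each side of $A$, and $\epsilon_n$ is
nondecreasing in $n$. We assume that $H^n\Psi$ is normalizable, and set
$\epsilon_n=\infty$ if no finite constant works.

\paragraph{Consistency.} Suppose that $\Psi'=U\Psi$, and that the unitary $U$ commutes with
$H$ and with $\al$ on the span of $\Psi,H\Psi,\dots,H^n\Psi$. Then $\epsilon_n=0$. So
$\epsilon_n$ must vanish, or at least be small, if the island is to be an entanglement
wedge on a code subspace containing these states. The correlator in \cite{Geng} has $n=1$.
The constructions of \cite{BBPSV2,ACMP} concern fixed $n$ as $G\to0$.

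\paragraph{The signal.} With $A(T)=e^{iHT}Ae^{-iHT}$, we define
\be\label{signal}
D(T)=\sup_{A\in\al,\ \|A\|\le1}
\big|\langle\Psi'|A(T)|\Psi'\rangle-\langle\Psi|A(T)|\Psi\rangle\big|\ \le2 .
\ee
The one physical input in applying our bounds is that $D(T)$ is of order one for some $T$,
of either sign. This is a property of quantum field theory on the background. For a free
field, take $U$ and $A(T)$ to be exponentials of smeared fields in causal contact. Then
$U^\dagger A(T)U=e^{i\vartheta}A(T)$, where $\vartheta$ is given by the commutator
function, and $D(T)\ge|e^{i\vartheta}-1|\,|\langle A(T)\rangle|$. In a black hole formed
from collapse, every interior point lies in the future of part of the boundary, so such
excitations exist throughout the island. Any dressing that reproduces the field theory
correlators as $G\to0$ has the same signal in that limit.

\medskip
Section \ref{secineq} reduces detection to an approximation problem. Section
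\ref{secpuzzle} solves it for general states, and section \ref{secclock} introduces the
clock model. Section \ref{secbh} derives the threshold for black holes. One estimate is
deferred to the appendix.

\section{Time translations from exterior correlators}\label{secineq}

We would like to replace $e^{-iHT}$ in \eqref{signal} by a polynomial. The difficulty is
that the replacement must also be accurate in $\Psi'$, about which we have assumed nothing.
We deal with this by bounding the error by further polynomials, whose norms are themselves
exterior correlators.

Suppose that $q$ and $r_\alpha$ are polynomials of degree at most $n$ such that
\be\label{major}
|e^{-iET}-q(E)|\le\int d\alpha\,|r_\alpha(E)|\quad\text{for all real }E,
\qquad \delta\equiv\int d\alpha\,\|r_\alpha(H)\Psi\| .
\ee
The integral may be a finite sum. The spectral theorem and the triangle inequality give
$\|(e^{-iHT}-q(H))\Psi\|\le\delta$.

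Assume for the moment that $\epsilon_n\le2$ and $\delta\le1/6$. Setting $A=1$ in
\eqref{epsdef} gives $\|r_\alpha(H)\Psi'\|\le\sqrt3\,\|r_\alpha(H)\Psi\|$, and therefore
$\|(e^{-iHT}-q(H))\Psi'\|\le\sqrt3\,\delta$. Now replace $A(T)$ by $q(H)^\dagger Aq(H)$ in
\eqref{signal}. This changes the expectation value in $\Psi$ by at most
$\delta(2+\delta)$, and the one in $\Psi'$ by at most $\sqrt3\delta(2+\sqrt3\delta)$. Since
$\|q(H)\Psi\|\le1+\delta$, we obtain
\be
D(T)\le\epsilon_n(1+\delta)^2+\delta(2+\delta)+\sqrt3\delta(2+\sqrt3\delta)
\le\epsilon_n+(6+2\sqrt3)\delta+6\delta^2\le\epsilon_n+12\delta .
\ee
If instead $\epsilon_n>2$ or $\delta>1/6$, the final inequality follows from $D(T)\le2$.

\begin{observation}
Whenever \eqref{major} holds, every state $\Psi'$ satisfies
\be\label{basic}
\epsilon_n\ge D(T)-12\,\delta .
\ee
The number $\delta$ depends only on the energy distribution of the background.
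\end{observation}

Complex conjugation of \eqref{major} reverses the sign of $T$, so we take $T>0$ in the
derivations below.

As a first example, let $\Psi$ have mean energy $E_0$ and variance $\sigma^2$. The choice
$q=e^{-iE_0T}$, $r=T(E-E_0)$ gives $\epsilon_1\ge D(T)-12\sigma|T|$. In a nearly stationary
state the excitation is therefore visible at first order, as in \cite{Geng}. This bound is
empty once $\sigma|T|\gtrsim1$, which includes the regime of \cite{BBPSV2,ACMP}.

To go further we use a family of polynomials $q_t$ with $q_0=1$. Integrating
$\partial_t(e^{iEt}q_t)$ shows that
\be\label{duhamel}
|e^{-iET}-q_T(E)|\le\int_0^Tdt\,|r_t(E)|,\qquad r_t=(\partial_t+iE)\,q_t ,
\ee
which has the form \eqref{major}.

\section{A puzzle for arbitrary backgrounds}\label{secpuzzle}

The obvious choice for $q_t$ is a Taylor polynomial. This is inadequate for black holes.
The Gibbs distribution has a tail close to $e^{-\beta E}$, and the Taylor series of
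$e^{-iHT}\Psi$ diverges for $T>\beta/2$. Laguerre polynomials do not have this problem.

Suppose that the energy distribution of $\Psi$ is supported in $[0,\infty)$, and that
$M_b=\langle\Psi|e^{bH}|\Psi\rangle$ is finite for some $b>0$. Put $y=bE$ and
$\theta=t/b$, and take
\be
q_t=\sum_{k=0}^{n-1}c_k(\theta)L_k(y),\qquad
c_k=\frac{(i\theta)^k}{(1+i\theta)^{k+1}} .
\ee
The Laguerre recurrence and a direct differentiation give
\be
\begin{split}
yL_k&=(2k+1)L_k-(k+1)L_{k+1}-kL_{k-1},\\
i\,\partial_\theta c_k&=(2k+1)c_k-(k+1)c_{k+1}-kc_{k-1}.
\end{split}
\ee
All terms in the residual therefore cancel except those at the end of the sum,
\be
(\partial_\theta+iy)\,q_t=in\,(c_nL_{n-1}-c_{n-1}L_n).
\ee
For $y\ge0$ we have $|L_k(y)|\le e^{y/2}$ \cite[(7.21.3)]{Szego}, so
$\|L_k(bH)\Psi\|\le\sqrt{M_b}$. For $0\le t\le T$ we also have
$|c_n|\le|c_{n-1}|\le(1+b^2/T^2)^{-(n-1)/2}$. Inserting these bounds in \eqref{duhamel} and
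\eqref{basic} gives our first result.

\begin{result}\label{rgen}
Let $\Psi$ have nonnegative energy and finite $M_b$. For every $\Psi'$, every $T\neq0$ and
every $n\ge1$,
\be\label{genbound}
\epsilon_n\ge D(T)-\frac{24\,n|T|}{b}\,\sqrt{M_b}\,
\Big(1+\frac{b^2}{T^2}\Big)^{-(n-1)/2}.
\ee
\end{result}

The last term becomes small once $n$ exceeds $\log M_b/\log(1+b^2/T^2)$, up to logarithmic
corrections. In the Gibbs state, $M_b=Z(\beta-b)/Z(\beta)$. More generally, suppose that
$\Psi$ is prepared by a Euclidean path integral with no sources within a Euclidean time
$b/2$ of the cut. Then $M_b$ is a ratio of two such integrals, and semiclassically
$\log M_b=O(1/G)$. States of this kind need not have any isometry. We arrive at the
following strengthening of the puzzle of \cite{Geng}.

\begin{puzzle}
In a semiclassical state of long-range gravity, an island excitation that is in causal
contact with the exterior at time $T$ changes an exterior correlator of order
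$n=O(1/G)$ by an amount of order one. The coefficient of $1/G$ grows no faster than $T^2$.
No choice of dressing, whether to the background, to an observer or to the radiation,
avoids this.
\end{puzzle}

Result \ref{rgen} is general, but its constant is not optimal. We can do better if we know
the energy distribution. Suppose that it is Gaussian, with mean $E_0$ and variance
$\sigma^2$. Put $y=(E-E_0)/\sigma$ and $\theta=\sigma t$, and let $h_k(y)$ be the
orthonormal Hermite polynomials, with $yh_k=\sqrt{k+1}\,h_{k+1}+\sqrt k\,h_{k-1}$. We take
\be
q_t=e^{-iE_0t}\sum_{k=0}^{n-1}c_kh_k(y),\qquad
c_k=e^{-\theta^2/2}\frac{(-i\theta)^k}{\sqrt{k!}} .
\ee
The same cancellation gives
$r_t=i\sigma\sqrt n\,e^{-iE_0t}(c_{n-1}h_n-c_nh_{n-1})$. From $k!\ge(k/e)^k$ and
$\log w\le w-1$ we find $|c_k|^2\le e^{-(\sqrt k-\theta)^2}$. Hence
$\delta\le\sqrt{2n}\,\sigma T\,e^{-(\sqrt{n-1}-\sigma T)^2/2}$ when
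$\sqrt{n-1}\ge\sigma T$.

\begin{result}\label{rgaussdet}
If the energy distribution of $\Psi$ is Gaussian and $\sqrt{n-1}\ge\sigma|T|$, then every
$\Psi'$ satisfies
\be
\epsilon_n\ge D(T)-17\sqrt n\,\sigma|T|\,e^{-(\sqrt{n-1}-\sigma|T|)^2/2}.
\ee
\end{result}

\section{Hiding an excitation with a clock}\label{secclock}

We now ask whether a lower order would have sufficed. For this we need a description of
the bulk, and we use the one that underlies the crossed product \cite{Witten,CPW,JRS}.

Let $\hs_0$ be the Hilbert space of the fields on the background. Let $\tau$ be the time of
the background that corresponds to boundary time zero. This is a collective coordinate,
conjugate to the energy:
\be
\hs=L^2(\mathbb R_\tau)\otimes\hs_0,\qquad H=-i\partial_\tau,\qquad
\Psi=\psi\otimes\Omega .
\ee
The exterior fields at background time $\tau$ generate an algebra $\al_0(\tau)$ on $\hs_0$.
A boundary-dressed operator $A\in\al$ is a bounded measurable function
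$\tau\mapsto A_\tau\in\al_0(\tau)$, and $A(T)$ is the function $A_{\tau+T}$. The background
may depend on time in any way.

An operator $U$ that acts only on $\hs_0$ is dressed to the background, and it commutes
with $H$ exactly. We say that $U$ has \emph{delay} $T_0$ if it commutes with $\al_0(\tau)$
for all $|\tau|\le T_0$. For a local operator, $T_0$ can be taken up to the time of first
causal contact with the exterior. Let $\Theta$ be the projector onto $|\tau|>T_0$. For a
unitary $U$ with delay $T_0$,
\be\label{comm}
[U,A]=[U,A]\,\Theta,\qquad U^\dagger AU-A=\Theta\,(U^\dagger AU-A)\,\Theta .
\ee
The signal of $\Psi'=U\Psi$ is computed from
\be\label{modelsignal}
\langle\Psi'|A(T)|\Psi'\rangle-\langle\Psi|A(T)|\Psi\rangle
=\int d\tau\,|\psi(\tau)|^2\,
\langle\Omega|U^\dagger A_{\tau+T}U-A_{\tau+T}|\Omega\rangle .
\ee
For weakly continuous $A_\tau$, this tends to the field theory answer as the clock becomes
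accurate.

By \eqref{comm}, the question is whether a polynomial in $H$ can move the clock into the
region $|\tau|>T_0$. For a Gaussian clock we may write $\tau=(a+a^\dagger)/2\sigma$ in
terms of oscillators. The states $q(H)\psi$ with $\deg q\le n$ span the lowest $n+1$
levels. This space is preserved by $a$, and $\|a\|\le\sqrt n$ on it. So a unit vector $\xi$
in it obeys
\be
\langle\xi|e^{\pm2\sigma\kappa\tau}|\xi\rangle
=e^{\kappa^2/2}\,\|e^{\pm\kappa a}\xi\|^2\le e^{\kappa^2/2+2\kappa\sqrt n}
\qquad(\kappa\ge0).
\ee
Markov's inequality with $\kappa=2(\sigma T_0-\sqrt n)$ gives
$\|\Theta\xi\|^2\le2e^{-2(\sigma T_0-\sqrt n)^2}$. We combine this with \eqref{comm}.

\begin{result}\label{rgausshide}
In the clock model with a Gaussian clock, let $U$ be a unitary with delay $T_0$, and let
$\Psi'=U\Psi$. For $\sqrt n\le\sigma T_0$,
\be
\epsilon_n\le4\,e^{-2(\sigma T_0-\sqrt n)^2}.
\ee
\end{result}

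Results \ref{rgaussdet} and \ref{rgausshide} meet at $n=\sigma^2T^2$. For a black hole of
entropy $S$ in the Gibbs state, $\sigma^2\sim S/\beta^2$, so this order is comparable to
$S$. But polynomials of such high degree probe energies that differ from $E_0$ by a finite
fraction of $E_0$, where the distribution is far from Gaussian. A different method is
needed there.

\section{The threshold for black holes}\label{secbh}

\subsection{An equilibrium problem}\label{seceq}

We consider a family of states labeled by a large parameter $S$, and write $u=E/S$. For a
black hole with microcanonical entropy $\smic(E)$, the energy distribution in the Gibbs
state is approximately $e^{-V(E)}$, where
\be
V(E)=\beta(E-E_0)-\smic(E)+\smic(E_0)\equiv S\,v(u).
\ee
Our assumptions are the following. The function $v$ is independent of $S$, and is
continuous and nonnegative on $[0,\infty)$. It vanishes only at $u_0=E_0/S>0$, is real
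analytic near $u_0$, and satisfies $\liminf_{u\to\infty}v(u)/u>0$. The state has
nonnegative energy and obeys
\be\label{ld}
\limsup_{S\to\infty}\frac1S\log\langle\Psi|e^{(1-\gamma)V(H)}|\Psi\rangle\le0
\qquad\text{for all }0<\gamma<1 .
\ee
This is only an upper bound on the energy distribution. It allows a discrete spectrum.

For $\nu>0$, let $\lambda$ be the positive measure of total mass $\nu$ on $[0,\infty)$ that
minimizes
\be
\iint\log\frac1{|u-u'|}\,d\lambda(u)\,d\lambda(u')+\int v\,d\lambda ,
\ee
and let $\Phi(z)=\int\log|z-u|\,d\lambda(u)$. We use the following standard facts
\cite[Theorems I.1.3, I.4.8, I.5.1]{ST}. The minimizer exists, is unique and has compact
support. The potential $\Phi$ is continuous on $\mathbb C$. There is a constant $\ell$ such
that
\be\label{frostman}
2\Phi-v=\ell\ \text{ on }\operatorname{supp}\lambda,\qquad
2\Phi-v\le\ell\ \text{ on }[0,\infty).
\ee
We consider values of $\nu$ for which $u_0$ is an interior point of the support. For
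strictly convex $v$, this includes all $\nu>0$ (see section \ref{seceval}).

Near $u_0$, the function $2\Phi-\ell-\operatorname{Re}v$ is harmonic above the real axis
and vanishes on it. By Schwarz reflection it continues to a harmonic function that is odd
in $y=\operatorname{Im}z$. The jump of the normal derivative of $\Phi$ across the axis is
$2\pi$ times the density of $\lambda$. Hence $\lambda$ has an analytic density $\rho(u)$
near $u_0$, and there
\be\label{local}
\Phi(u+iy)=\tfrac12\ell+\tfrac12\operatorname{Re}v(u+iy)+\pi\rho(u)|y|+O(|y|^3).
\ee
We define
\be
T_\nu=\pi\rho(u_0).
\ee
In the original units, $\rho(E/S)$ is the equilibrium density $\rho_n(E)$ of $n=\nu S$
charges in the potential $V$. We will show that $T_\nu$ is the time by which $n$
Hamiltonians can displace the clock. In the rest of this section, $\nu$ and all times are
fixed as $S\to\infty$, and polynomials are written as functions of $u$.

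\subsection{Detection above the threshold}\label{secdet}

Let $0<T<T_\nu$ and $n=\lfloor\nu S\rfloor$. We place $n$ points $u_j$ in the support of
$\lambda$ so that $\lambda([0,u_j])=(j-\frac12)/S$, and set $P(z)=\prod_j(z-u_j)$.

Choose $\eta,g>0$ so that \eqref{local} holds and $\pi\rho(u)\ge T+2g$ for
$|u-u_0|\le2\eta$. In this range the spacing between neighboring points lies between
$c_1/S$ and $c_2/S$, for positive constants $c_1,c_2$. Select one gap between neighboring
points whose closure contains $u_0-\eta$, and another whose closure contains $u_0+\eta$.
Let $\Gamma$ be a rectangle with horizontal sides at $y=\pm\kappa$, whose vertical sides
pass through the middle thirds of these two gaps.

Since $\operatorname{Re}v(u+iy)=v(u)+O(y^2)$, we can take $\kappa$ small enough that
\eqref{local} implies
\be\label{ongamma}
\Phi(z)-\tfrac12\ell-T|y|\ \ge\ \tfrac12v(u)+g|y|\ \ge\ 2c\qquad(z=u+iy\in\Gamma),
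\ee
with $c>0$ independent of $S$. The second inequality holds because $v$ is bounded away from
zero on the vertical sides and $|y|=\kappa$ on the horizontal ones. In appendix
\ref{appP} we show that
\be\label{Pbounds}
|P(z)|\ge e^{S\Phi(z)-o(S)}\ \text{ on }\Gamma,\qquad
\|P(H/S)\Psi\|\le e^{S\ell/2+o(S)},
\ee
uniformly in the positions of the vertical sides.

We now define
\be
q(u)=\frac1{2\pi i}\oint_\Gamma\frac{e^{-iST\zeta}}{P(\zeta)}\,
\frac{P(\zeta)-P(u)}{\zeta-u}\,d\zeta .
\ee
This is a polynomial of degree less than $n$. It does not change when the vertical sides
move within their gaps. Let $\chi(u)$ equal $1$ inside $\Gamma$ and $0$ outside. Cauchy's
formula gives
\be\label{hermite}
\chi(u)\,e^{-iSTu}-q(u)=\frac{P(u)}{2\pi i}\oint_\Gamma
\frac{e^{-iST\zeta}\,d\zeta}{P(\zeta)(\zeta-u)} .
\ee
For each real $u$ we can position the vertical sides so that $u$ is at a distance of at
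least $c_1/6S$ from $\Gamma$. By \eqref{ongamma} and \eqref{Pbounds}, the right side of
\eqref{hermite} is then at most $e^{-S(\ell/2+c)}|P(u)|$ in modulus, for large $S$.
Moreover, $\chi(u)=0$ requires $|u-u_0|\ge\eta/2$. So for every real $u$ and every integer
$m\ge1$,
\be\label{majorbh}
|e^{-iSTu}-q(u)|\le e^{-S(\ell/2+c)}\,|P(u)|+\Big|\frac{2(u-u_0)}{\eta}\Big|^m .
\ee

For $m\le n$ this has the form \eqref{major}. By \eqref{Pbounds}, the first term
contributes at most $e^{-cS+o(S)}$ to $\delta$. For the second term, note that there is a
$c_3>0$ such that $v(u)\ge c_3|u-u_0|$ whenever $u\geq0$ and $|u-u_0|\ge\eta/4$. Take
$m=\lfloor\mu S\rfloor$, where $0<\mu\le\min(\nu,c_3\eta/16)$. Treating the two ranges of
$u$ separately, and using $\log w\le w$ in the outer one, we find
\be
\sup_{u\ge0}\ \Big|\frac{2(u-u_0)}\eta\Big|^{2m}e^{-Sv(u)/2}
\le\max\big(4^{-m},\,e^{-c_3\eta S/16}\big).
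\ee
By \eqref{ld} with $\gamma=1/2$, the second term also contributes an exponentially small
amount to $\delta$. We can now apply \eqref{basic}.

\begin{result}\label{rdet}
Under the assumptions of section \ref{seceq}, let $0<|T|<T_\nu$. There is a $c>0$ such
that, for all sufficiently large $S$, all $n\ge\nu S$ and every state $\Psi'$,
\be
\epsilon_n\ge D(T)-e^{-cS}.
\ee
\end{result}

\subsection{Hiding below the threshold}\label{sechide}

For the converse we use the clock model on a stationary background. Let $h$ generate the
Killing flow on $\hs_0$, with $h\Omega=0$, and let $W=e^{i\tau h}$. The exterior operators
are $A=WaW^\dagger$ with $a\in\al_0(0)$. In the energy representation the clock has the
wavefunction
\be\label{gibbsclock}
\psi(E)\propto e^{-V(E)/2}\quad(E\ge0),\qquad\psi(E)=0\quad(E<0).
\ee
Its normalization constant is $e^{o(S)}$, so \eqref{ld} holds.

The operators of section \ref{secclock} are not good enough here. The density $\rho$ can be
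larger elsewhere than it is at $u_0$. An exterior observer can then use a polynomial to
select a rare branch of the wavefunction, with a different mass, and move the clock further
on that branch. We must arrange for the excitation to be absent on such branches. We first
show that a window in energy is enough to control the clock, and then build this window
into the operator.

\paragraph{Controlling the clock.} Let $T_0>T_\nu$ and $\deg q\le\nu S$. Write
$F(u)=q(u)e^{-Sv(u)/2}$ for $u\ge0$ and $F=0$ for $u<0$, normalized so that
$\int|F|^2du=1$. All estimates below are uniform in $q$.

On any interval $I$, an expansion in Legendre polynomials gives
$\sup_I|q|^2\le(\deg q+1)^2|I|^{-1}\int_I|q|^2$. We cover $\operatorname{supp}\lambda$ by
finitely many intervals in $[0,\infty)$ on which $v$ varies by an arbitrarily small amount.
This shows that $|F|\le e^{o(S)}$ on $\operatorname{supp}\lambda$.

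The function $\log|q|-S\Phi$ is subharmonic away from the support and bounded above at
infinity. On the support it equals $\log|F|-S\ell/2$. By the maximum principle,
$|q(z)|\le e^{S(\Phi(z)-\ell/2)+o(S)}$ everywhere. Now $F$ is analytic near $u_0$, and
\eqref{local} shows that there are $\eta,g,\kappa>0$, with $\kappa\le g$, for which
\be\label{Fgrowth}
|F(u+iy)|\le e^{S(T_0-2g)|y|+o(S)}\qquad(|u-u_0|\le3\eta,\ |y|\le\kappa).
\ee

As the window we choose the entire function
\be
f(u)=\sqrt{S/\pi}\int_{u_0-\eta}^{u_0+\eta}dw\,e^{-S(u-w)^2}.
\ee
For real $u$ it satisfies $0\le f\le1$ and $|f(u+iy)|\le e^{Sy^2}f(u)$. It also obeys
$f\le e^{-4S\eta^2}$ for $|u-u_0|\ge3\eta$, and $1-f\le e^{-S\eta^2/4}$ for
$|u-u_0|\le\eta/2$.

Restricting $fF$ to $J=[u_0-3\eta,u_0+3\eta]$ changes it by at most $e^{-4S\eta^2}$ in
norm. In the $\tau$ representation, the restricted state is
\be
\sqrt{S/2\pi}\int_Jdu\,e^{iS\tau u}f(u)F(u).
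\ee
For $\tau>T_0$ we deform $J$ into the other three sides of a rectangle of height $\kappa$.
By \eqref{Fgrowth}, the top side and the two vertical sides contribute at most
\be
e^{-Sg\kappa+o(S)}\,e^{-S\kappa(\tau-T_0)}\qquad\text{and}\qquad
\frac{e^{-4S\eta^2+o(S)}}{\tau-T_0+g},
\ee
respectively. Both expressions have exponentially small norm on $\tau>T_0$. For
$\tau<-T_0$ we deform the contour downward instead. Hence, for some $c>0$ and large $S$,
\be\label{window}
\|\Theta f(H/S)\,q(H/S)\psi\|\le e^{-cS}\,\|q(H/S)\psi\|,\qquad
\|(1-f(H/S))\psi\|\le e^{-cS}.
\ee
The second bound uses the exponential concentration of \eqref{gibbsclock} near $u_0$.

\paragraph{The operators.} We cannot use $f(H/S)$ itself, because it does not commute with
$\al$. However, $x=H-h=WHW^\dagger$ commutes with both $H$ and $\al$. We also give the
black hole levels a twofold degeneracy, that is, a factor $\mathbb C^2$ on which $H$ and
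$\al$ act trivially. We take $\Psi=\psi\otimes\Omega\otimes|0\rangle$. With $f$ evaluated
at $x/S$, define
\be\label{dressed}
R=\begin{pmatrix}f&-\sqrt{1-f^2}\\ \sqrt{1-f^2}&f\end{pmatrix},\qquad
\widetilde U=R^\dagger\begin{pmatrix}U&0\\0&1\end{pmatrix}R .
\ee
The matrix $R$ is unitary and commutes with $H$ and $\al$. So $\widetilde U$ is unitary and
commutes with $H$, and the map $U\mapsto\widetilde U$ preserves products exactly.

Consider the code subspace
\be
\mathcal C_\nu=W\Big(\{q(H/S)\psi:\deg q\le\nu S\}\otimes\hs_0\Big)\otimes|0\rangle .
\ee
It contains every $q(H/S)\Psi$ with $\deg q\le\nu S$, because $h\Omega=0$, and it is
preserved by all boundary-dressed operators. For $\xi\in\mathcal C_\nu$, equations
\eqref{dressed} and \eqref{comm} give
\be
\|[\widetilde U,A]\xi\|=\|[U,A]f(x/S)\xi\|\le2\|A\|\,\|\Theta f(x/S)\xi\|
\le2e^{-cS}\|A\|\,\|\xi\| .
\ee
In the last step we used $f(x/S)=Wf(H/S)W^\dagger$, $[W,\Theta]=0$ and \eqref{window}.

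It remains to check that $\widetilde U$ still creates the excitation. Since $h\Psi=0$, the
second bound in \eqref{window} shows that $R\Psi-\Psi$ is exponentially small. Since $R$
commutes with every $A(T)$, the states $\widetilde U\Psi$ and $U\Psi$ give the same value
to $A(T)$ up to exponentially small terms.

Finally, the clock is accurate. For fixed $\omega$, the ratio $\psi(E+\omega)/\psi(E)$
tends to $1$ in probability, because $v'(u_0)=0$. Hence
$\langle e^{i\omega\tau}\rangle\to1$, so $\tau\to0$ in probability, and
\eqref{modelsignal} tends to its field theory value.

\begin{result}\label{rhide}
In the stationary clock model with wavefunction \eqref{gibbsclock}, let $T_0>T_\nu$. There
is a $c>0$ such that, for all sufficiently large $S$ and every unitary $U$ with delay
$T_0$, the unitary \eqref{dressed} satisfies
\be
[\widetilde U,H]=0,\qquad
\big\|[\widetilde U,A]\big|_{\mathcal C_\nu}\big\|\le2e^{-cS}\|A\|
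\quad\text{for all }A\in\al .
\ee
In particular, $\Psi'=\widetilde U\Psi$ has $\epsilon_n\le2e^{-cS}$ for all $n\le\nu S$.
For fixed $U$, $a$ and $T$, its effect on $\langle A(T)\rangle$ tends to the field theory
value as $S\to\infty$.
\end{result}

The model Hamiltonian is unbounded below, but this plays no role. Both $\Psi$ and $\Psi'$
have the energy distribution \eqref{gibbsclock}. Projecting all operators onto $H\ge0$
therefore changes none of the correlators in \eqref{epsdef} and \eqref{signal}.

\subsection{The value of the threshold}\label{seceval}

Suppose that $\smic$ is increasing, strictly concave and analytic for $E>0$, with
$\smic'\to0$ at large $E$ and $\sigma^{-2}\equiv V''(E_0)>0$. Then $V$ is convex, and the
$n$ charges occupy a single interval $[E_-,E_+]$. Its endpoints obey
\cite[Theorems IV.1.10, IV.1.11]{ST}
\be\label{mrs}
\frac1{2\pi}\int_{E_-}^{E_+}V'(E)\sqrt{\frac{E-E_-}{E_+-E}}\,dE=n,\qquad
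\int_{E_-}^{E_+}\frac{V'(E)\,dE}{\sqrt{(E-E_-)(E_+-E)}}=0,
\ee
where the second equation is dropped if $E_-=0$. These equations force $E_-<E_0<E_+$.

A theorem of Buyarov and Rakhmanov \cite{BR} states that the equilibrium measure of mass
$n$ is the integral, over $0<k<n$, of the arcsine distributions on the supports at mass
$k$. Evaluating the density at $E_0$ gives
\be\label{threshold}
T_\nu=\pi\rho_n(E_0)=\int_0^n\frac{dk}{\sqrt{(E_0-E_-(k))(E_+(k)-E_0)}},\qquad n=\nu S .
\ee
This is continuous and strictly increasing in $n$. We denote its inverse by $n_*(T)$.
Results \ref{rdet} and \ref{rhide} combine into the main conclusion of this paper.

\begin{observation}
Fix $0<\alpha<1$ and let $S\to\infty$. Any excitation with a signal of order one at time
$T$ has $\epsilon_n$ of order one for $n\ge(1+\alpha)\,n_*(|T|)$. In the clock model, every
excitation with delay $T_0$ can be dressed so that $\epsilon_n$ is exponentially small in
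$S$ for $n\le(1-\alpha)\,n_*(T_0)$. For an excitation that becomes visible at first causal
contact, the two thresholds coincide.
\end{observation}

Two limits of \eqref{threshold} are universal. For $k\ll S$, the potential is quadratic on
the support, and \eqref{mrs} gives $E_\pm-E_0\simeq\pm2\sigma\sqrt k$.

For $k\gg S$, we write $V'=\beta-\smic'$. The first equation in \eqref{mrs} gives
$E_+\simeq4k/\beta$, since the term involving $\smic'$ is $o(E_+)$. When $E_->0$, the second
equation says that the arcsine average of $\smic'$ equals $\beta$. If $E_-/E_0$ stayed away
from zero as $E_+/E_0\to\infty$, this average would tend to zero. So $E_-/E_0\to0$.
Inserting these limits in \eqref{threshold}, we find
\be\label{limits}
n_*\simeq\sigma^2T^2\quad(T\to0),\qquad\qquad
n_*\simeq\frac{E_0T^2}{\beta}\quad(T\to\infty).
\ee
The first limit agrees with section \ref{secclock}. The second does not involve the energy
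variance at all. It depends only on the temperature and on the energy above the ground
state.

For a high-temperature black hole in AdS$_{d+1}$, $\smic\propto E^{(d-1)/d}$. Taking $S$ to
be its entropy, the ratio $n_*\beta^2/(ST^2)$ goes from $d-1$ at short times to $(d-1)/d$
at long times. The Gaussian formula thus overestimates the threshold by a factor of $d$ for
excitations with a long delay.

Jackiw--Teitelboim gravity corresponds to $d=2$, with $S$ the entropy above extremality.
Here $V'=\beta(1-\sqrt{E_0/E})$, and \eqref{mrs} is solved by
\be
E_+=\frac{4\mathsf K^2}{\pi^2}E_0,\qquad E_-=(1-\mathsf m)E_+,\qquad
n=\frac{S}{2\pi^2}\,\mathsf K\big[(2-\mathsf m)\mathsf K-2\mathsf E\big],
\ee
where $\mathsf K$ and $\mathsf E$ are the complete elliptic integrals with parameter
$0<\mathsf m<1$. Together with \eqref{threshold}, this gives the threshold for all $T$.

\section{Discussion}\label{secdisc}

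The Gauss-law argument of \cite{Geng} and the constructions of \cite{BBPSV2,ACMP} describe
opposite sides of one transition. When the state is nearly stationary, the transition
occurs at first order. When the state is a good clock, it moves to an order proportional to
$1/G$, which no finite order of perturbation theory can reach. It never moves to infinity
for the states covered by Result \ref{rgen}. An island whose complement contains $H$ can
therefore be an entanglement wedge only on code subspaces that exclude $H^n\Psi$ for $n$
beyond the threshold. The allowed order is lowest for the excitations that are closest to
causal contact with the exterior.

The assumption that $H$ is both available outside the island and the generator of time
translations is essential. With a bath, the boundary term no longer generates the physical
evolution, and the signal defined by \eqref{signal} can vanish even though the excitation
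reaches the boundary. This is consistent with the resolution in terms of a graviton mass
proposed in \cite{Geng}. Our bounds also say nothing against setups in which $H$ is not
assigned to the complement, such as the boundary subregions considered in \cite{ACMP}.

Three limitations should be kept in mind. First, like \cite{Geng}, we have bounded
correlators. The polynomial $q$ involves large cancellations between different powers of
$H$, and we do not claim that the correlator can be measured efficiently. That question is
discussed for low-order protocols in \cite{Fate}. Second, Results \ref{rgausshide} and
\ref{rhide} hold in the clock model. They establish that the thresholds are optimal given
the energy distribution, but we have not constructed the hidden operators in a holographic
theory at finite $G$. Third, we have used only the Hamiltonian. Including the other
asymptotic charges leaves the detection results intact, but could lower the threshold. It
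would be interesting to find the generalization of \eqref{threshold} to the full asymptotic
symmetry group.

\appendix
\section{Estimates for the polynomial $P$}\label{appP}

Here we prove \eqref{Pbounds}. For $r>0$, define
\be
\Phi_r(z)=\int\log\max(|z-u|,r)\,d\lambda(u),\qquad
\Phi_{r,S}(z)=\frac1S\sum_j\log\max(|z-u_j|,r).
\ee
The measures $S^{-1}\sum_j\delta_{u_j}$ are supported in a fixed compact set and converge
weakly to $\lambda$. The kernel is continuous, so $\Phi_{r,S}\to\Phi_r$ uniformly on
compact sets. Also, $\Phi_r$ decreases to the continuous function $\Phi$ as $r\to0$. By
Dini's theorem, this convergence too is uniform on compact sets.

\paragraph{Lower bound on $\Gamma$.} We have the identity
\be
\frac1S\log|P(z)|=\Phi_{r,S}(z)-\frac1S\sum_j\log^+\frac r{|z-u_j|},
\ee
where $\log^+=\max(\log,0)$. For $r<\min(\kappa,\eta/2)$, the last sum vanishes on the
horizontal sides of $\Gamma$. On a vertical side, the $k$th nearest point $u_j$ in either
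direction is at a distance of at least $c_1k/3S$, as long as it lies within $r$. Since
$\sum_{k\ge1}\log^+(M/k)\le M$, the last term is at most $6r/c_1$ in magnitude. Therefore
$S^{-1}\log|P|\ge\Phi-6r/c_1-o(1)$ on $\Gamma$. As $r$ is arbitrary, this proves the first
bound.

\paragraph{Upper bound on the norm.} Let the support of $\lambda$ lie in $[0,C]$, with
$C\ge1$. Choose $L$ so that $2\nu\log(u+C)-v(u)/2\le\ell$ for $u\ge L$. Then, for
$\gamma\le1/2$,
\be
|P(u)|^2e^{-(1-\gamma)Sv(u)}\le e^{S\ell}\qquad(u\ge L).
\ee
On $[0,L]$ we have $S^{-1}\log|P|\le\Phi_{r,S}$ for every $r$, and so
$S^{-1}\log|P|\le\Phi+o(1)$ uniformly. By \eqref{frostman},
\be
|P(u)|^2e^{-(1-\gamma)Sv(u)}\le
\exp\Big[S\Big(\ell+\gamma\max_{[0,L]}v+o(1)\Big)\Big]\qquad(0\le u\le L).
\ee
Multiplying by $e^{(1-\gamma)Sv}$, taking the expectation value and using \eqref{ld}, we
get
\be
\limsup_{S\to\infty}\frac1S\log\|P(H/S)\Psi\|^2\le\ell+\gamma\max_{[0,L]}v .
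\ee
Letting $\gamma\to0$ proves the second bound.

\begin{thebibliography}{99}
\bibitem{Penington} G.~Penington, ``Entanglement wedge reconstruction and the information
paradox,'' arXiv:1905.08255.
\bibitem{AEMM} A.~Almheiri, N.~Engelhardt, D.~Marolf and H.~Maxfield, ``The entropy of bulk
quantum fields and the entanglement wedge of an evaporating black hole,'' arXiv:1905.08762.
\bibitem{AMMZ} A.~Almheiri, R.~Mahajan, J.~Maldacena and Y.~Zhao, ``The Page curve of
Hawking radiation from semiclassical geometry,'' arXiv:1908.10996.
\bibitem{Geng} H.~Geng, A.~Karch, C.~Perez-Pardavila, S.~Raju, L.~Randall, M.~Riojas and
S.~Shashi, ``Inconsistency of islands in theories with long-range gravity,'' JHEP 01 (2022)
182, arXiv:2107.03390.
\bibitem{BBPSV1} E.~Bahiru, A.~Belin, K.~Papadodimas, G.~Sarosi and N.~Vardian,
``State-dressed local operators in AdS/CFT,'' arXiv:2209.06845.
\bibitem{BBPSV2} E.~Bahiru, A.~Belin, K.~Papadodimas, G.~Sarosi and N.~Vardian,
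``Holography and localization of information in quantum gravity,'' arXiv:2301.08753.
\bibitem{ACMP} S.~Antonini, C.-H.~Chen, H.~Maxfield and G.~Penington, ``An apologia for
islands,'' arXiv:2506.04311.
\bibitem{Marolf15} D.~Marolf, ``Comments on microcausality, chaos, and gravitational
observables,'' arXiv:1508.00939.
\bibitem{Folkestad} \AA.~Folkestad, ``Subregion independence in gravity,''
arXiv:2311.09403.
\bibitem{JRS} K.~Jensen, S.~Raju and A.~J.~Speranza, ``Holographic observers for time-band
algebras,'' arXiv:2412.21185.
\bibitem{GengCase} H.~Geng, ``Making the case for massive islands,'' arXiv:2509.22775.
\bibitem{Blinders} H.~Geng et al., ``Seeing Page curves and islands with blinders on,''
arXiv:2602.06543.
\bibitem{Marolf08} D.~Marolf, ``Unitarity and holography in gravitational physics,''
arXiv:0808.2842.
\bibitem{Laddha} A.~Laddha, S.~G.~Prabhu, S.~Raju and P.~Shrivastava, ``The holographic
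nature of null infinity,'' arXiv:2002.02448.
\bibitem{CPR} C.~Chowdhury, O.~Papadoulaki and S.~Raju, ``A physical protocol for observers
near the boundary to obtain bulk information in quantum gravity,'' arXiv:2008.01740.
\bibitem{Witten} E.~Witten, ``Gravity and the crossed product,'' arXiv:2112.12828.
\bibitem{CPW} V.~Chandrasekaran, G.~Penington and E.~Witten, ``Large $N$ algebras and
generalized entropy,'' arXiv:2209.10454.
\bibitem{Saad} Y.~Saad, ``Analysis of some Krylov subspace approximations to the matrix
exponential operator,'' SIAM J. Numer. Anal. 29 (1992) 209.
\bibitem{SSS} B.~N.~Sheehan, Y.~Saad and R.~B.~Sidje, ``Computing $\exp(-\tau A)b$ with
Laguerre polynomials,'' Electron. Trans. Numer. Anal. 37 (2010) 147.
\bibitem{ST} E.~B.~Saff and V.~Totik, \emph{Logarithmic Potentials with External Fields},
Springer, 1997.
\bibitem{BCMW} V.~Balasubramanian, P.~Caputa, J.~M.~Magan and Q.~Wu, ``Quantum chaos and
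the complexity of spread of states,'' arXiv:2202.06957.
\bibitem{Qu} L.-C.~Qu, ``Lanczos meets orthogonal polynomials,'' arXiv:2512.15857.
\bibitem{MVW} J.~Murugan, H.~J.~R.~Van Zyl and M.~Watanabe, ``Spectral topology and
universal Krylov dynamics,'' arXiv:2608.07258.
\bibitem{Szego} G.~Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed., American Mathematical
Society, 1975.
\bibitem{BR} V.~S.~Buyarov and E.~A.~Rakhmanov, ``Families of equilibrium measures in an
external field on the real axis,'' Sb. Math. 190 (1999) 791.
\bibitem{Fate} ``The fate of information localizability and holography in quantum
gravity,'' arXiv:2512.18912.
\end{thebibliography}

\end{document}
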